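# The exact randomness needed for the Shannon–McMillan–Breiman theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hochman and Hoyrup proved that the Shannon–McMillan–Breiman theorem holds at every Martin-Löf random point of a computable ergodic measure. We prove that it holds at every computably random point, and we determine the exact hypothesis. The points at which it holds for all computable ergodic systems are the *block random* points, a new class strictly between the computably random and the Schnorr random points. Schnorr randomness suffices for shifts of computable entropy, but there is a counterexample for every noncomputable value that the entropy of a computable binary shift measure can take. We also extend Hoyrup's dimension theorem to computable amenable groups.

## 1. Introduction

### Setting

Logarithms are to base 2. Let $A$ be a finite alphabet, $\Omega=A^{\mathbb N}$, and $\mu$ a computable probability measure on $\Omega$. Let $\mathcal B_m$ be the algebra of sets determined by the first $m$ symbols. Uniform product measures are denoted by $\lambda$.

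A *computable ergodic system* on $(\Omega,\mu)$ consists of a total computable, $\mu$-preserving, ergodic map $T$ and a computable map $P$ from $\Omega$ to a set of $r<\infty$ labels. For a finite set $F$ of times, put
$$I_F(x)=-\log\mu\{x':P(T^tx')=P(T^tx)\text{ for all }t\in F\},$$
$$I_n=I_{[0,n)},\qquad h=\lim_n\frac1n\int I_n\,d\mu .$$
We say that *SMB holds at $x$* if $I_n(x)/n\to h$. Classically, this is true almost everywhere. In the *shift case*, $T$ is the shift and $P(x)=x_0$. Then $I_n(x)=-\log\mu[x{\restriction}n]$ and $h=h(\mu)$.

A point *passes* a sequence of sets if it lies in only finitely many of them. We use the following standard forms of three randomness notions [6, 8, 17]. A point $x$ is:

- *Martin-Löf random* if it passes every computable sequence of clopen sets $E_k$ with $\sum_k\mu(E_k)<\infty$;
- *Schnorr random* if it passes every such sequence whose sum is computable (a *Schnorr test*);
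- *computably random* if $\mu[x{\restriction}n]>0$ for all $n$, and $\sup_n\nu[x{\restriction}n]/\mu[x{\restriction}n]<\infty$ for every computable probability measure $\nu$.

Martin-Löf randomness implies computable randomness, which implies Schnorr randomness. For $\lambda$, both implications are strict.

### Previous results

In the shift case, V'yugin [18] proved that $\limsup I_n(x)/n=h$ for Martin-Löf random $x$. Hoyrup [10] proved that for such $x$
$$\lim_n I_n(x)/n=\lim_n K(x{\restriction}n)/n=h, \tag{1}$$
where $K$ is prefix complexity. This also follows from Hochman's upcrossing inequalities [9].

For Birkhoff's theorem with computable ergodic maps and computable functions, the exact hypothesis is Schnorr randomness [7, 8]. Day's preprint [5, Theorem 7] asserts that Schnorr randomness also suffices for SMB, over any computable amenable group. The argument there controls only a computable subsequence of the Følner sets. Theorem C below shows that the assertion is false, already for $\mathbb Z$.

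For amenable groups, Moriakov [14] proved an effective Birkhoff theorem. Alpeev [2] proved the almost-everywhere version of the complexity formula in (1), and asked whether it holds at Martin-Löf random points [2, Problem 1.1].

### New results

**Definition.** A *block test* consists of computable sequences of integers $0\le m_0<m_1<\cdots$, sets $E_k\in\mathcal B_{m_{k+1}}$, and rational weights $\delta_k\ge0$, such that $\sum_k\delta_k<\infty$ and
$$\mu(E_k\cap B)\le\delta_k\,\mu(B)+2^{-k}\qquad\text{for all }B\in\mathcal B_{m_k}.$$
The sum $\sum_k\delta_k$ need not be computable. The test is *exact* if the term $2^{-k}$ can be omitted. A point is *block random* if it passes $(E_k)$ for every block test.

**Theorem A.** *Every computably random point is block random. In every computable ergodic system, SMB holds at every block random point.*

The complexity formula in (1) cannot extend to these points, because some $\lambda$-computably random $x$ satisfy $K(x{\restriction}n)=O(\log n)$ [11]. Its counterpart for computable dimension [13] does extend. Define
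$$\dim_{\rm comp}(x)=\inf_\nu\liminf_n\frac{-\log\nu[x{\restriction}n]}n,$$
where $\nu$ ranges over computable probability measures. Define $\operatorname{Dim}_{\rm comp}$ in the same way with $\limsup$.

**Corollary.** *In the shift case, every block random $x$ satisfies $\dim_{\rm comp}(x)=\operatorname{Dim}_{\rm comp}(x)=h(\mu)$.*

The hypothesis of Theorem A is optimal.

**Theorem B.** *A point $z\in\{0,1\}^{\mathbb N}$ is $\lambda$-block random if and only if SMB holds at $z$ in every computable ergodic system on $(\{0,1\}^{\mathbb N},\lambda)$. If $z$ is not block random, there is such a system, with $T$ a homeomorphism and $r=2$, in which $\liminf I_n(z)/n=0<h$. Moreover, for $\lambda$,*
$$\{\text{computably random}\}\subsetneq\{\text{block random}\}\subsetneq\{\text{Schnorr random}\}.$$

The entropy of a computable shift-invariant measure is *right-c.e.*, that is, the limit of a computable nonincreasing sequence of rationals.

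**Theorem C.**

(a) *In the shift case, every Schnorr random $x$ satisfies $\limsup I_n(x)/n=h$. If $h$ is computable, SMB holds at $x$.*

(b) *For every noncomputable right-c.e. $h\in(0,1)$, there are a computable ergodic shift-invariant measure $\mu$ on $\{0,1\}^{\mathbb N}$ of entropy $h$ and a $\mu$-Schnorr random $x$ with*
$$\liminf_n-\tfrac1n\log\mu[x{\restriction}n]=0.$$
*The same holds on $\{0,1\}^{\mathbb Z}$ along the intervals $[-n,n]$.*

Now let $G$ be an infinite computable amenable group. A *computable ergodic $G$-system* is defined as above, with an ergodic action by uniformly computable $\mu$-preserving maps $T_g$ in place of the powers of $T$. Call a computable sequence of explicitly listed nonempty finite sets $F_n\subset G$ *admissible* if:

- $|F_n|/\log n\to\infty$;
- it is tempered, meaning $\bigl|\bigcup_{m<n}F_m^{-1}F_n\bigr|\le c_0|F_n|$ for a constant $c_0$;
- $|gF_n\triangle F_n|/|F_n|\to0$, with a modulus of convergence computable from $g$.

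Call it *two-sided* if the last condition also holds for $F_ng$. Two-sided admissible sequences can always be found by search.

**Theorem D.** *Consider a computable ergodic $G$-system and an admissible sequence $(F_n)$. Let $h=\lim_n|F_n|^{-1}\int I_{F_n}\,d\mu$.*

(a) *Every Martin-Löf random $x$ satisfies $I_{F_n}(x)/|F_n|\to h$. For the shift on $A^G$, it also satisfies $K(x{\restriction}F_n)/|F_n|\to h$.*

(b) *If $(F_n)$ is two-sided, then $I_{F_n}(x)/|F_n|\to h$ for every block random $x$.*

(c) *There is an example, not two-sided, in which this convergence fails at a computably random point.*

Part (a) answers Alpeev's question for computable measures and admissible sequences.

We freely use the classical ergodic and SMB theorems, the maximal inequality, and Abramov's formula for induced maps [16]. We also use the following consequence of effective uniform continuity.

**Separation.** For uniformly computable functions $\varphi_n:\Omega\to\mathbb R$ and rationals $a<b$, one can compute clopen sets $C_n$ with $\{\varphi_n\ge b\}\subseteq C_n\subseteq\{\varphi_n>a\}$.

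## 2. Block randomness

**Lemma 1.**

(a) *A point is block random if and only if it is Schnorr random and passes all exact block tests.*

(b) *For $\lambda$ on $\{0,1\}^{\mathbb N}$, a point that passes all exact block tests is block random.*

(c) *Computably random points are block random.*

*Proof.* (a) After dropping finitely many terms, a Schnorr test can be computably grouped into finite unions $E_k$ with $\mu(E_k)\le2^{-k}$. These form a block test with weights $0$. This proves "only if".

Conversely, take a block test and put $\gamma_k=2^{-\lfloor k/2\rfloor}$. For $w\in A^{m_k}$ let
$$d(w)=\mu(E_k\cap[w])-(\delta_k+\gamma_k)\mu[w].$$
Approximate $d(w)$ until either $d(w)<0$ or $d(w)>-2^{-k}|A|^{-m_k}$ is verified. Let $B_k$ be the union of the cylinders with the second outcome. Then
$$(\delta_k+\gamma_k)\mu(B_k)-2^{-k}\le\mu(E_k\cap B_k)\le\delta_k\mu(B_k)+2^{-k},$$
so $\mu(B_k)\le2^{1-k/2}$. Thus $(B_k)$ is a Schnorr test, and $(E_k\setminus B_k)$ is an exact block test with weights $\delta_k+\gamma_k$. A point passing both passes $(E_k)$.

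(b) We adapt Bartoszyński's covering of a null set by two small sets [4]. Let $(C_n)$ be a Schnorr test. Put $m_0=N_0=0$. For $k\ge1$, compute $m_k>m_{k-1}$ such that $C_n\in\mathcal B_{m_k}$ for all $n<N_{k-1}$. Then compute $N_k>N_{k-1}$ with $\sum_{n\ge N_k}\lambda(C_n)\le2^{-k-m_k}$.

For $k\geq1$, the set $E_k=\bigcup_{N_k\le n<N_{k+1}}C_n$ lies in $\mathcal B_{m_{k+2}}$. Its conditional probability given any word of length $m_k$ is at most $2^{-k}$. So the even-indexed and the odd-indexed sets form two exact block tests, and a point passing both passes $(C_n)$. Now apply (a).

(c) By (a), it suffices to treat an exact test. The function
$$M_k=\prod_{j<k}\frac{1+\mathbf 1_{E_j}}{1+\delta_j}$$
is $\mathcal B_{m_k}$-measurable. Exactness gives $\int_BM_{k+1}\,d\mu\le\int_BM_k\,d\mu$ for $B\in\mathcal B_{m_k}$.

We build a computable measure $\nu$ with $\nu[w]\ge\int_{[w]}M_k\,d\mu$ whenever $|w|=m_k$. Start with $\nu=\mu$ on $\mathcal B_{m_0}$. Given $\nu[w]$, assign mass $\int_{[w']}M_{k+1}\,d\mu$ to each extension $w'$ of length $m_{k+1}$. Add the nonnegative remainder to the first extension.

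For computably random $x$, the values $M_k(x)\le\nu[x{\restriction}m_k]/\mu[x{\restriction}m_k]$ are bounded. Since $\prod_j(1+\delta_j)<\infty$, the point $x$ passes the test. ∎

The next proof uses sparse predictable bits, as in the separations of Schnorr from computable randomness in [15, 19].

**Lemma 2.** *Some $\lambda$-block random sequence is not computably random.*

*Proof.* Let $(\psi_e)$ enumerate the partial computable functions. Put $c_e=1$ if $\psi_e$ is total, and $c_e=0$ otherwise. Let $p_0=0$. Let $p_{i+1}$ be the least $s\ge p_i+2$ such that, for each $e\le i$ with $c_e=1$, the computation $\psi_e(p_i+1)$ halts within $s$ steps with output at most $s$. Let $\sigma$ be the product measure under which $z_{p_i}=0$ and $z_{p_i+1}=c_i$ for all $i$, and all other bits are fair.

Any sequence $z$ can be parsed by this rule, using the bits $z_{p_i+1}$ in place of the $c_i$. Whether $s$ is the next position $p_{i+1}$ is decidable from $z{\restriction}s$. Let $\nu$ be the computable measure that gives the bit $0$ conditional probability $1$ at the parsed positions $p_i$, and $1/2$ elsewhere. For $\sigma$-almost every $z$,
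$$\nu[z{\restriction}n]/\lambda[z{\restriction}n]=2^{\#\{i\,:\,p_i<n\}}\to\infty,$$
so $z$ is not computably random.

Now fix an exact block test. The function $t\mapsto\min\{m_k:m_k>t\}$ is some total $\psi_e$. So for each $i\ge e$ there is a $k$ with $p_i+1<m_k\le p_{i+1}$. Hence all but finitely many intervals $[m_k,m_{k+1})$ contain at most two prescribed bits. On such an interval $\sigma$ has density at most $4$ with respect to $\lambda$, and therefore $\sigma(E_k)\le4\delta_k$.

By Borel–Cantelli, $\sigma$-almost every $z$ passes the test. There are only countably many tests, so Lemma 1(b) finishes the proof. ∎

## 3. A transfer principle and the proof of Theorem A

In this section $G$ is either $\mathbb N$, with $T_g=T^g$, or a computable amenable group. The action is computable, $\mu$-preserving and ergodic.

Given $m$ and a rational $\varepsilon>0$, we can compute a nonempty finite $L\subset G$ such that
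$$\Bigl|\frac1{|L|}\sum_{g\in L}\mu(E\cap T_g^{-1}B)-\mu(E)\mu(B)\Bigr|\le\varepsilon \tag{2}$$
for all $B\in\mathcal B_m$ and **all** measurable $E$. To do so, search for an $L$ with
$$\Bigl\|\frac1{|L|}\sum_{g\in L}\mathbf 1_B\circ T_g-\mu(B)\Bigr\|_1<\varepsilon\qquad\text{for all }B\in\mathcal B_m.$$
These norms are computable, and the search ends by the mean ergodic theorem.

**Proposition 3.** *Let $\varphi_n:\Omega\to\mathbb R$ be uniformly computable functions converging almost everywhere to a constant $c$. Suppose that for each rational $\eta>0$ there is an algorithm which, given $g\in G$ and a rational $\varepsilon>0$, finds $N$ with*
$$\mu\{x:\exists n\ge N\ \ |\varphi_n(T_gx)-\varphi_n(x)|>\eta\}\le\varepsilon .$$
*Then $\varphi_n(x)\to c$ for every block random $x$.*

Neither $c$ nor the rate of convergence is assumed to be computable.

*Proof.* Fix rationals $q>c$ and $\eta>0$. We show that $\varphi_n(x)\ge q+5\eta$ for only finitely many $n$. This gives $\limsup\varphi_n(x)\le c$, and the same argument applies to $-\varphi_n$.

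For $j=0,1,2$, compute clopen sets with
$$\{\varphi_n\ge q+(2j+1)\eta\}\subseteq C_n^j\subseteq\{\varphi_n>q+2j\eta\}.$$
Put $m_0=0$, $N_0=1$ and $\varepsilon_k=2^{-k-1}$. For $k\ge1$, compute in order:

1. $m_k>m_{k-1}$ such that $C_n^j\in\mathcal B_{m_k}$ for all $j$ and all $n<N_{k-1}$;
2. a set $L_k$ satisfying (2) for $m_k$ and $\varepsilon_k$;
3. $N_k>N_{k-1}$ such that the set
$$Z_k=\{x:\exists g\in L_k\ \exists n\ge N_k\ \ |\varphi_n(T_gx)-\varphi_n(x)|>\eta\}$$
has measure at most $\varepsilon_k$.

Let
$$E_k^j=\bigcup_{N_k\le n<N_{k+1}}C_n^j\in\mathcal B_{m_{k+2}},\qquad p_k=\mu(E_k^1).$$
For $x\notin Z_k$ and $g\in L_k$, the choice of thresholds gives
$$T_gx\in E_k^2\ \Longrightarrow\ x\in E_k^1\ \Longrightarrow\ T_gx\in E_k^0 .$$
Since $T_g$ preserves $\mu$, for $B\in\mathcal B_{m_k}$ we get
$$\mu(E_k^2\cap B)-\varepsilon_k\le\mu(E_k^1\cap T_g^{-1}B)\le\mu(E_k^0\cap B)+\varepsilon_k .$$
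Averaging over $g\in L_k$ and using (2) yields
$$\mu(E_k^2\cap B)\le p_k\mu(B)+2^{-k}, \tag{3}$$
$$\mu(E_k^0\cap B)\ge p_k\mu(B)-2^{-k}. \tag{4}$$

We claim that $\sum_kp_k<\infty$. Since $\varphi_n\to c<q$ almost everywhere, there is $k_0\geq1$ with $\mu(\bigcup_{k\ge k_0}E_k^0)\le1/2$. For $k\ge k_0$, let $B_k$ be the complement of $\bigcup_{k_0\le l\le k-2}E_l^0$. Then $B_k\in\mathcal B_{m_k}$ and $\mu(B_k)\ge1/2$. No point lies in more than two of the sets $E_k^0\cap B_k$. So (4) gives
$$\sum_{k\ge k_0}\bigl(p_k/2-2^{-k}\bigr)\le\sum_{k\ge k_0}\mu(E_k^0\cap B_k)\le2,$$
which proves the claim.

Compute rationals $\delta_k\in[p_k,p_k+2^{-k}]$. By (3), the sets $E_k^2$ with $k$ odd form a block test, and so do those with $k\geq2$ even. A block random point passes both, so it lies in only finitely many $C_n^2$. ∎

**Proof of Theorem A.** The first assertion is Lemma 1(c).

For finite sets of times $F,F'$ and $s>0$, we have
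$$\mu\{|I_F-I_{F'}|>s\}\le2\,r^{|F\triangle F'|}\,2^{-s}. \tag{5}$$
Indeed, each atom defined by the labels at times in $F$ splits into at most $r^{|F\triangle F'|}$ atoms for $F\cup F'$. The pieces of relative measure below $2^{-s}$ have total relative measure at most $r^{|F\triangle F'|}2^{-s}$. This bounds $\mu\{I_{F\cup F'}-I_F>s\}$, and the same bound holds for $F'$. Since $I_{F\cup F'}\ge\max(I_F,I_{F'})$, (5) follows.

Put
$$\varphi_n=\min(I_n/n,\ 1+\log r). \tag{6}$$
These functions are uniformly computable, even if some atoms are null. Since $h\le\log r$, we have $\varphi_n(x)\to h$ exactly when SMB holds at $x$. Since $I_n\circ T^g=I_{[g,g+n)}$, inequality (5) gives
$$\mu\{|\varphi_n\circ T^g-\varphi_n|>\eta\}\le2r^{2g}2^{-\eta n}.$$
The tails of this series are effectively small. The classical SMB theorem and Proposition 3 finish the proof. ∎

**Proof of the Corollary.** Taking $\nu=\mu$ shows that both dimensions are at most $h$.

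Given a computable $\nu$, compute sets $V_n\subseteq A^n$ that contain every $w$ with $\nu[w]\ge n^2\mu[w]$, and contain only words with $\nu[w]>n^2\mu[w]-|A|^{-n}$. The corresponding clopen sets have measure at most $2/n^2$, so they form a Schnorr test. Hence $\nu[x{\restriction}n]<n^2\mu[x{\restriction}n]$ for large $n$, and both dimensions are at least $h$. ∎

## 4. Systems with prescribed exceptional points

Take computable sequences of powers of two $b_k\ge2$ and of sets $J_k\subset D_k=\{0,\dots,b_k-1\}$, for $k\ge1$. Assume that $\delta_k=|J_k|/b_k$ satisfies
$$0<\delta_k<1,\qquad\sum_k\delta_k<\infty,\qquad\log(1/\delta_k)=O(k). \tag{7}$$

**The base.** Let $X=\prod_{k\ge1}(\{0,1,2,3\}\times D_k)$, with points written $x=(a_1,d_1,a_2,d_2,\dots)$. Let $R$ be the odometer on $X$: add $1$ to $a_1$ and carry to the right. It preserves $\lambda$, is ergodic, and has entropy zero. Define
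$$\kappa(x)=\min\{k:d_k\in J_k\},\qquad H_k=\{x:a_k=1,\ d_k\in J_k\},$$
with $\min\emptyset=\infty$.

**The fibre.** Let $Y=\{0,1\}^{\mathbb Z}$, and let $S_\infty$ be the shift, $(S_\infty y)(i)=y(i+1)$. Let $W_k=[-2^{k-1},2^{k-1})\cap\mathbb Z$. Let $S_k$ shift the coordinates in $W_k$ cyclically, in the same direction, and fix all other coordinates. Thus $S_k$ has order $2^k$.

**The system.** On $(X\times Y,\lambda)$ put
$$T(x,y)=(Rx,\ S_{\kappa(x)}y),\qquad P(x,y)=y(0).$$

**Proposition 4.** *The map $T$ is a computable, measure-preserving, ergodic homeomorphism, and $h=\prod_k(1-\delta_k)>0$. If $x$ lies in infinitely many $H_k$, then for every $y$,*
$$\liminf_nI_n(x,y)/n=\liminf_nI_{[-n,n]}(x,y)/n=0 .$$

*Proof.* **Computability.** To find coordinate $i$ of $S_{\kappa(x)}^{\pm1}y$, choose $k$ with $i-1,i,i+1\in W_k$ and read $d_1,\dots,d_k$. If $\kappa(x)\le k$, we now know $\kappa(x)$. Otherwise the answer is $y(i\pm1)$, whatever the value of $\kappa(x)$. So $T$ and $T^{-1}$ are computable. They preserve $\lambda$ because $R$ and every $S_k$ do.

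**Cancellation.** Let $q_k=4^kb_1\cdots b_{k-1}$, the number of values of $(a_1,d_1,\dots,d_{k-1},a_k)$. A *$k$-run* is a segment of $q_k$ consecutive points of an $R$-orbit, starting at a point where these digits are all zero. Along a $k$-run, this tuple of digits takes every value once, and all later digits are constant. Call the run *bad* if $d_k\in J_k$.

We claim that the fibre maps along a bad $k$-run compose to the identity. We use induction on $k$.

Suppose a point of the run has $d_j\in J_j$ for some $j<k$, and take the largest such $j$. The $j$-run through this point is bad, and all its points have the same largest index below $k$. So the points with $\kappa<k$ are partitioned into bad runs of lower order. By induction, each of these contributes the identity.

The remaining $4^k\prod_{j<k}(b_j-|J_j|)$ points have $\kappa=k$, and each contributes $S_k$. Their number is divisible by $2^k$. This proves the claim, including the case $k=1$.

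**Ergodicity and entropy.** Let $C=\{\kappa=\infty\}$ and $\theta=\lambda(C)=\prod_k(1-\delta_k)>0$. On almost every orbit, every point has only finitely many $j$ with $d_j\in J_j$. Taking the largest such $j$ partitions the part of the orbit outside $C$ into bad runs. By the claim, the first-return map of $T$ to $C\times Y$ is almost everywhere
$$R_C\times S_\infty,$$
where $R_C$ is the first-return map of $R$ to $C$.

The map $R_C$ is ergodic with entropy $0$, and $S_\infty$ is mixing with entropy $1$. So their product is ergodic with entropy $1$. Almost every $T$-orbit meets $C\times Y$, so $T$ is ergodic. By Abramov's formula its Kolmogorov–Sinai entropy is $\theta$. Hence $h\le\theta$.

Conditionally on $x$, the labels read at successive visits to $C$ are distinct coordinates of $y$, so they are independent fair bits. The expected number of visits in $[0,n)$ is $n\theta$. Hence $\int I_n\,d\lambda\ge n\theta$, and $h=\theta$.

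**Exceptional points.** Let $x\in H_k$ and $n_k=q_k/4\ge4^{k-1}$. Since $a_k=1$, the points $R^tx$ with $|t|\le n_k$ all lie in the bad $k$-run through $x$.

Consider any $(x',y')$ such that $x'$ agrees with $x$ in $a_1,d_1,\dots,a_k$, its digit $d'_k$ lies in $J_k$, and $y'$ agrees with $y$ on $W_k$. Then $\kappa(R^tx')=\kappa(R^tx)\le k$ for $|t|\le n_k$. The maps $S_1,\dots,S_k$ only permute coordinates inside $W_k$. So $(x',y')$ and $(x,y)$ have the same labels at all times $|t|\le n_k$.

These points $(x',y')$ form a set of measure $q_k^{-1}\delta_k2^{-2^k}$. Therefore
$$I_{n_k}(x,y)\le I_{[-n_k,n_k]}(x,y)\le\log q_k+\log(1/\delta_k)+2^k=o(n_k).\qquad∎$$

**Lemma 5.** *If $\sum_k\delta_k$ is not computable, then some Schnorr random $(x,y)\in X\times Y$ has $x\in H_k$ for infinitely many $k$.*

*Proof.* Regard the $H_k$ as subsets of $X\times Y$. They are independent, with $\lambda(H_k)=\delta_k/4$. Call $Q\subseteq X\times Y$ a *condition* if it is effectively closed and its measure is positive and computable.

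We claim that every condition $Q$ satisfies $\lambda(Q\cap H_k)>0$ for infinitely many $k$. Suppose instead that these intersections are null for all $k\ge k_0$. Given a rational $\varepsilon\in(0,1)$, compute a clopen set $Q'\supseteq Q$ with $\lambda(Q'\setminus Q)\le\varepsilon\lambda(Q)$. Compute $m\ge k_0$ such that $Q'$ does not depend on any $(a_k,d_k)$ with $k\ge m$. Then $U=\bigcup_{k\ge m}H_k$ is independent of $Q'$, so
$$\lambda(U)\lambda(Q)\le\lambda(U\cap Q')\le\lambda(Q'\setminus Q)\le\varepsilon\lambda(Q).$$
It follows that
$$1-\varepsilon\le\prod_{k\ge m}(1-\delta_k/4)\le\exp\Bigl(-\sum_{k\ge m}\delta_k/4\Bigr).$$
So the tails of $\sum_k\delta_k$ are effectively small, and the sum is computable. This contradiction proves the claim.

List the countably many Schnorr tests, not necessarily effectively, and start with $Q=X\times Y$. At step $s$, remove from $Q$ the union of a tail of the $s$-th test whose measure is less than $\lambda(Q)$. The result is a condition, since both sets can be effectively approximated in measure by clopen sets. By the claim, we can then intersect it with some $H_k$, $k\ge s$, and again obtain a condition.

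By compactness, these decreasing conditions have a common point. It passes every Schnorr test and lies in infinitely many $H_k$. ∎

## 5. Proof of Theorem B

One direction is Theorem A. Suppose that $z$ is not block random. By Lemma 1(b), it fails an exact block test.

We may empty finitely many sets of this test and give them weight zero. We may also merge consecutive blocks, taking the union of their sets and the sum of their weights. Both operations preserve exactness and the failure at $z$. We thus obtain a computable partition of $\mathbb N$ into consecutive intervals $\Delta_1,\Delta_2,\dots$ with $|\Delta_k|\ge k+5$, a computable sequence of clopen sets $E_k$, and a computable summable sequence of rationals $\alpha_k\le1/16$, such that:

- $E_k$ depends only on the bits in $\Delta_1\cup\dots\cup\Delta_k$;
- $\lambda(E_k\mid[w])\le\alpha_k$ for every word $w$ on $\Delta_1\cup\dots\cup\Delta_{k-1}$;
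- $z$ lies in infinitely many $E_k$.

Put $b_k=2^{|\Delta_k|-3}\geq 2^{k+2}$. Let $J_k$ be the initial segment of $D_k$ of size $\lceil(4\alpha_k+2^{-k-2})b_k\rceil$. Then
$$2^{-k-2}\le\delta_k\le4\alpha_k+2^{-k-1}\le1/2,$$
so (7) holds.

For each word $w$ as above, at most $8\alpha_kb_k\le2|J_k|$ words $u$ on $\Delta_k$ satisfy $[wu]\subseteq E_k$. So we can compute a bijection
$$\beta_w:\{0,1\}^{\Delta_k}\to\{0,1,2,3\}\times D_k\times\{0,1\}$$
that sends all these words into $\{1\}\times J_k\times\{0,1\}$.

Fix a computable one-to-one enumeration $i_1,i_2,\dots$ of $\mathbb Z$. Define $\Phi:\{0,1\}^{\mathbb N}\to X\times Y$ as follows. If the input has blocks $u_1,u_2,\dots$, set
$$(a_k,d_k,y(i_k))=\beta_{u_1\cdots u_{k-1}}(u_k).$$
For each $k$, this is a bijection between the first $k$ blocks and the first $k$ triples. So $\Phi$ is a computable measure-preserving homeomorphism with computable inverse. It maps $E_k$ into $H_k\times Y$. By Proposition 4, the system $(\Phi^{-1}T\Phi,\ P\circ\Phi)$ satisfies $\liminf I_n(z)/n=0<h$.

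The two inclusions in Theorem B are given by Lemma 1, and the first is strict by Lemma 2. For the second, take parameters satisfying (7) with $\sum_k\delta_k$ noncomputable; such parameters are constructed in Section 6. Identify $X\times Y$ with $\{0,1\}^{\mathbb N}$ by listing its bits. The point given by Lemma 5 is Schnorr random, and SMB fails there by Proposition 4. By Theorem A, it is not block random. ∎

## 6. Proof of Theorem C

### Part (b)

Take computable rationals $1>r_0\ge r_1\ge\cdots$ converging to $h$, and an integer $c\ge1$ with $r_0(1+2^{-c})<1$. Put $t_k=r_k(1+2^{-c-k})$ and $b_k=2^{c+k+1}$. Then $t_k\to h$ and $t_k/t_{k-1}\le1-1/b_k$.

Let $\theta_0=1$. For $k\geq1$, let $\delta_k$ be the largest multiple of $1/b_k$ such that
$$\theta_k:=\theta_{k-1}(1-\delta_k)\ge t_k.$$
By induction, $1/b_k\le\delta_k<1$ and $t_k\le\theta_k<t_k+1/b_k$. Hence $\prod_k(1-\delta_k)=h>0$, and (7) holds with $J_k=\{0,\dots,\delta_kb_k-1\}$. Since $0\le\theta_k-h\le\sum_{j>k}\delta_j$ and $h$ is not computable, $\sum_k\delta_k$ is not computable.

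Let $z\in X\times Y$ be given by Lemma 5, and let $\pi(z')=(P(T^tz'))_{t\ge0}$. The map $\pi$ is total and computable. So $\mu=\pi_*\lambda$ is a computable ergodic shift-invariant measure, and its entropy is $h$ by Proposition 4.

The preimage under $\pi$ of a Schnorr test is a Schnorr test, so $x=\pi(z)$ is $\mu$-Schnorr random. Since $-\log\mu[x{\restriction}n]=I_n(z)$, Proposition 4 gives the lower limit $0$. For the two-sided statement, let $t$ range over $\mathbb Z$ in the definition of $\pi$. ∎

### Part (a)

We make the sandwich argument of Algoet and Cover [1] effective. Let $\varphi_n$ be as in (6). Call events $U_n$ *effectively rare* if $\mu(\bigcup_{n\ge N}U_n)\to0$ with a computable modulus.

Let $q$ be rational. If the events $\{\varphi_n>q\}$ are effectively rare, then $\limsup\varphi_n(x)\le q$ for every Schnorr random $x$. Indeed, for each rational $\eta>0$, clopen sets between $\{\varphi_n\ge q+\eta\}$ and $\{\varphi_n>q\}$ can be grouped into a Schnorr test. The symmetric statement holds for $\{\varphi_n<q\}$.

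Write $M_ng=\frac1n\sum_{i<n}g\circ T^i$. Call $g$ *$L^1$-computable* if it can be effectively approximated in $L^1$ by rational-valued functions of finitely many coordinates. We need the following fact, essentially due to Avigad, Gerhardy and Towsner [3]:

$(*)$ *If $g$ is $L^1$-computable and $\eta>0$ is rational, the events $\{|M_ng-\int g|>\eta\}$ are effectively rare.*

To prove it, let $\varepsilon>0$ be given. By the mean ergodic theorem, we can find by search an approximant $s$ and an integer $p$ such that $v=|g-s|+|M_ps-\int g|$ has $\|v\|_1<\varepsilon\eta/2$. Then
$$\Bigl|M_ng-\int g\Bigr|\le M_nv+2p\|s\|_\infty/n .$$
The maximal inequality gives $\mu\{\sup_nM_nv>\eta/2\}\le\varepsilon$, and $(*)$ follows.

Now put
$$f_k=-\log\mu(x_0\mid x_1\dots x_k),\qquad f=-\log\mu(x_0\mid x_1x_2\dots).$$
Classically, $h_k=\int f_k\,d\mu$ decreases to $h=\int f\,d\mu$. The $f_k$ are uniformly $L^1$-computable. Indeed, on a cylinder of length $k+1$ and measure $t>0$, the value of $f_k$ is computable and its integral is at most $-t\log t$. So cylinders of small measure can be ignored.

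**Upper limit.** For $w\in A^n$ with $n\ge k$, let
$$\rho(w)=|A|^{-k}\prod_{i<n-k}\mu(w_i\mid w_{i+1}\dots w_{i+k}),$$
with undefined factors set to $0$. Then $\sum_w\rho(w)\le1$, and almost everywhere $-\log\rho(x{\restriction}n)\le k\log|A|+nM_nf_k(x)$. Markov's inequality applied to $\rho(x{\restriction}n)/\mu[x{\restriction}n]$ gives
$$\mu\{I_n>nM_nf_k+k\log|A|+\eta n\}\le2^{-\eta n}.$$
Given a rational $q>h$, fix $k$ and $\eta$ with $h_k+3\eta<q$. By this bound and $(*)$, the events $\{\varphi_n>q\}$ are effectively rare. So $\limsup\varphi_n(x)\le h$.

For rational $q<h$ and any $N$, the set $\bigcap_{n\ge N}\{\varphi_n\le q\}$ is effectively closed and null, so it contains no Schnorr random point. Hence $\limsup I_n(x)/n=h$.

**Lower limit, for computable $h$.** Let $u=(f_k-f)\ln2$ and $u^-=\max(-u,0)$. Conditioning on $x_1x_2\dots$ shows that $\int e^{-u}\le1$. Since $e^{-u}\ge1-u+(u^-)^2/2$, we get $\int(u^-)^2\le2\int u$. Hence
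$$\|u\|_1\le\int u+2\Bigl(2\int u\Bigr)^{1/2},\qquad\text{where }\int u=(h_k-h)\ln2 .$$
As $h$ is computable, this shows that $f$ is $L^1$-computable.

By the chain rule, $nM_nf(x)=-\log\mu(x{\restriction}n\mid x_nx_{n+1}\dots)$ almost everywhere. Conditioning on $x_nx_{n+1}\dots$ gives $\int2^{nM_nf-I_n}\le1$, so
$$\mu\{I_n<nM_nf-\eta n\}\le2^{-\eta n}.$$
By this bound and $(*)$, the events $\{\varphi_n<q\}$ are effectively rare for every rational $q<h$. Thus $\liminf I_n(x)/n\ge h$. ∎

## 7. Proof of Theorem D

We use Lindenstrauss's theorem [12, Theorem 1.3]. It states that for an ergodic action of a countable amenable group and a finite partition, $I_{F_n}/|F_n|\to h$ almost everywhere along every tempered left Følner sequence with $|F_n|/\log n\to\infty$. The entropy $h$ does not depend on the sequence.

Put $\varphi_n=\min(I_{F_n}/|F_n|,\ 1+\log r)$, and note that $I_F\circ T_g=I_{Fg}$.

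### Part (b)

By (5),
$$\mu\{|\varphi_n\circ T_g-\varphi_n|>\eta\}\le2r^{|F_ng\triangle F_n|}2^{-\eta|F_n|}\le2\cdot2^{-\eta|F_n|/2}\le2n^{-2}.$$
The second inequality holds beyond an index computable from $g$. The third holds beyond an index that depends on $\eta$ but not on $g$. So Proposition 3 applies. ∎

### Part (a)

Here $\varphi_n$ need not be almost invariant. We instead apply Lindenstrauss's theorem to right translates of the sets $F_n$.

Fix rationals $a<h<b$ and $\eta>0$. Compute clopen sets with
$$\{\varphi_n\notin(a-\eta,b+\eta)\}\subseteq C_n\subseteq\{\varphi_n\notin[a,b]\}.$$
We define a computable increasing sequence $(N_k)$ and finite sets $L_k\subset G$, and write $E_k=\bigcup_{N_k\le n<N_{k+1}}C_n$. Start with $N_0=1$ and $L_0=\{e\}$. At step $k\ge1$, the sets $E_l$ with $l\le k-2$ are known. Proceed as follows.

1. Compute $m_k$ such that $T_g^{-1}E_l\in\mathcal B_{m_k}$ for all $l\le k-2$ and $g\in L_l$.
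2. Let $L_k$ consist of the inverses of the elements of a set satisfying (2) for $m_k$ and $2^{-k}$. Then for every measurable $E$ and every $B\in\mathcal B_{m_k}$, some $g\in L_k$ satisfies
$$\mu(T_g^{-1}E\cap B)\ge\mu(E)\mu(B)-2^{-k}. \tag{8}$$
3. Let $\Lambda_k=\bigcup_{l\le k-2}\bigcup_{N_l\le n<N_{l+1}}F_nL_l$. Using the Følner modulus, compute $N_k>N_{k-1}$ with $|\Lambda_k^{-1}F_n|\le2|F_n|$ for all $n\ge N_k$.

We claim that $\sum_k\mu(E_k)<\infty$. Suppose not. Then the sum diverges over the indices $k\geq1$ of one parity, and we use only those indices.

Choose elements $g_k\in L_k$ successively, in rounds. At index $k$, let $U$ be the union of the sets $T_{g_l}^{-1}E_l$ already chosen in the current round. Then $U\in\mathcal B_{m_k}$. Choose $g_k$ by (8), with $E=E_k$ and $B=\Omega\setminus U$. End the round as soon as the union has measure at least $1/2$.

Each step adds measure at least $\mu(E_k)/2-2^{-k}$, so every round ends. Therefore
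$$\mu\bigl(\limsup_kT_{g_k}^{-1}E_k\bigr)\ge1/2. \tag{9}$$

Consider the sets $F_ng_k$, for $N_k\le n<N_{k+1}$ and $k$ of the chosen parity, in order of $n$. They form a left Følner sequence satisfying the growth condition. The sequence is also tempered. In the union that defines temperedness at $F_ng_k$, the earlier sets with the same $k$ contribute a subset of
$$g_k^{-1}\Bigl(\bigcup_{m<n}F_m^{-1}F_n\Bigr)g_k.$$
All other earlier sets contribute a subset of $\Lambda_k^{-1}F_ng_k$. The total size is at most $(c_0+2)|F_n|$.

By Lindenstrauss's theorem, $\varphi_n\circ T_{g_k}\to h$ almost everywhere along this sequence. This contradicts (9) and proves the claim.

So a Martin-Löf random $x$ passes $(E_k)$, and hence $(C_n)$. Since $a,b,\eta$ were arbitrary, $I_{F_n}(x)/|F_n|\to h$.

For the shift $(T_gx)(f)=x(fg)$ with $P(x)=x(e)$, we have $I_F(x)=-\log\mu[x{\restriction}F]$. The Levin–Schnorr theorem and the coding theorem (see [5, Section 2.2] for $A^G$) give, for Martin-Löf random $x$,
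$$I_{F_n}(x)-O(1)\le K(x{\restriction}F_n)\le I_{F_n}(x)+2\log n+O(1).$$
Since $\log n=o(|F_n|)$, the complexity formula follows. ∎

### Part (c)

Split the levels of a universal Martin-Löf test for $\lambda$ into disjoint cylinders. This gives a computable sequence of clopen sets $E_k\subset\{0,1\}^{\mathbb N}$, $k\geq1$, with $\sum_k\lambda(E_k)\le1/2$, which only Martin-Löf random points pass. Compute integers $1\le m_1<m_2<\cdots$ and sets $V_k$ such that $E_k\in\mathcal B_{m_{k+1}}$, the set $V_k$ depends only on the bits in $[m_k,m_{k+1})$, and $\lambda(V_k)=\lambda(E_k)$.

Let $\Gamma_k$ be the group of permutations of $\{0,1\}^{m_k}$, acting on prefixes of sequences. Then $\Gamma=\bigcup_k\Gamma_k$ is computable and locally finite, so $G=\Gamma\times\mathbb Z$ is computable and amenable. Compute $g_k\in\Gamma_{k+1}$ with $g_kE_k=V_k$. Note that $V_k$ is $\Gamma_k$-invariant.

Put $\kappa(x)=\min\{k:x\in V_k\}$, and take $Y$, $W_k$ and $S_k$ from Section 4. On $\{0,1\}^{\mathbb N}\times Y^\Gamma$, with the uniform measure, define
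$$T_{(s,j)}\bigl(x,(y_t)_{t\in\Gamma}\bigr)=\bigl(sx,\ (S_{\kappa(tsx)}^{\,j}\,y_{ts})_{t\in\Gamma}\bigr),\qquad P(x,y)=y_e(0).$$
Direct substitution shows that this is an action. It is measure-preserving and computable, as in Proposition 4. The subgroup $\Gamma$ already acts ergodically: it is ergodic on the first factor by Kolmogorov's zero–one law, and it acts on the second as a Bernoulli shift, which is mixing.

Let $\ell_k=k(m_{k+1}+2^k)$ and $F_k=\Gamma_kg_k\times[0,\ell_k)$. This sequence is admissible. The growth and Følner conditions are clear. For $l<k$ we have $F_l^{-1}F_k\subseteq\Gamma_kg_k\times(-\ell_k,\ell_k)$, which gives temperedness.

The label at time $(s,j)$ is $(S_{\kappa(sx)}^{\,j}y_s)(0)$. Conditionally on $x$, the labels with $\kappa(sx)=\infty$ are independent fair bits. Hence $h\ge\lambda\{\kappa=\infty\}\ge1/2$.

If $x\in E_k$, then $sx\in V_k$, and so $\kappa(sx)\le k$, for every $s\in\Gamma_kg_k$. The labels on $F_k$ are then determined by $x{\restriction}m_{k+1}$ and the words $y_s{\restriction}W_k$ for $s\in\Gamma_kg_k$. Therefore
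$$I_{F_k}(x,y)\le m_{k+1}+2^k|\Gamma_k|\le|F_k|/k .$$
So convergence to $h$ fails at $(x,y)$ whenever $x$ is not Martin-Löf random.

Finally, identify the space with $\{0,1\}^{\mathbb N}$ so that $x$ occupies the even positions. By [11], there is a computably random $z$ with $K(z{\restriction}n)=O(\log n)$. Its even bits are not Martin-Löf random, so convergence fails at $z$. ∎
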